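\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2\pi}\partial\bar\partial}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}

\begin{document}

\title[Hyperdiscriminants and Gaussian Averages]{Hyperdiscriminants, Gaussian Averages, and the Mabuchi Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55}
\keywords{Discriminants, resultants, K-energy, Mahler measure, projective duality.}

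\begin{abstract}
Let $X^n\subset\PP^N$ be a smooth projective variety of degree at least two. A theorem of S.~T.~Paul expresses the Mabuchi energy of every Bergman metric on $X$ through the Chow form and the hyperdiscriminant. We prove this exact identity from Jensen's formula, one change of variables, and the fourth moments of a Gaussian vector. The same computation shows that the hyperdiscriminant exists and gives its degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

Consider a smooth connected projective variety $X^n\subset\PP^N$ of degree $d\geq 2$, and let $\om$ be the restriction to $X$ of $\om_{FS}=\ddb\log|x|^2$. Each $\sigma\in G:=SL(N+1,\C)$ determines a Bergman metric
\[
\sigma^*\om_{FS}|_X=\om+\ddb\vp_\sigma,\qquad \vp_\sigma(x):=\log\frac{|\sigma x|^2}{|x|^2}.
\]
Paul \cite{paul} discovered that the Mabuchi energy $\nu_\om(\vp_\sigma)$ can be read off from two polynomials. One is the Chow form $R_X$. The other is the hyperdiscriminant $\Delta=\Delta_{X\times\PP^{n-1}}$, the equation of the variety dual to $X\times\PP^{n-1}$. The purpose of this paper is to give an elementary and self-contained proof of his formula.

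We measure a homogeneous polynomial $P\neq0$ on $\C^m$ by its \emph{Mahler measure}, written as a Gaussian average:
\begin{equation}\label{mahler}
\log\|P\|^2:=\pi^{-m}\int_{\C^m}\log|P(a)|^2\,e^{-|a|^2}\,da .
\end{equation}
Up to a constant factor this is the continuous norm used in \cite{paul}; see Proposition \ref{continuity} and Remark \ref{samenorm}.

\begin{thmA}[Paul]
Let $X^n\subset\PP^N$ be smooth and connected, of degree $d\geq2$, and let $\mu$ be the average scalar curvature of $\om$. Then the dual of $X\times\PP^{n-1}$ is a hypersurface,
\begin{equation}\label{degrees}
\deg(R_X)=(n+1)d,\qquad \deg(\Delta)=\big(n(n+1)-\mu\big)d,
\end{equation}
and for every $\sigma\in G$
\begin{equation}\label{formula}
\nu_\om(\vp_\sigma)=\deg(R_X)\log\frac{\|\sigma\cdot\Delta\|^2}{\|\Delta\|^2}
-\deg(\Delta)\log\frac{\|\sigma\cdot R_X\|^2}{\|R_X\|^2}.
\end{equation}
\end{thmA}

Linear normality, which is assumed in \cite{paul}, is not needed. We also record the two consequences that appear there as Theorems B and C. Given a maximal torus $T\subset G$, let $\mathcal N(P)$ be the convex hull of the characters of $T$ that occur in $P$. For a one parameter subgroup $\lambda$ of $T$, let $w_\lambda(P)$ be the minimum of $\langle\lambda,\cdot\rangle$ on $\mathcal N(P)$.

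\begin{corollary}[Paul]\label{polytopes}
As $t\to0$,
\[
\nu_\om(\vp_{\lambda(t)})=\big(\deg(R_X)\,w_\lambda(\Delta)-\deg(\Delta)\,w_\lambda(R_X)\big)\log|t|^2+O(1).
\]
This is bounded below as $t\to 0$ for every one parameter subgroup of $G$ if and only if
$\deg(\Delta)\,\mathcal N(R_X)\subseteq\deg(R_X)\,\mathcal N(\Delta)$ for every maximal torus.
\end{corollary}

The proof in \cite{paul} compares a Bott--Chern functional of the jet bundle with the logarithm of the norm of a discriminant. The difference is shown to be pluriharmonic on $G$, and a growth argument of Tian shows that it vanishes. The functional is then evaluated through pointwise identities between Chern forms, and the formula of Tian, Zhang and Paul for the norm of the Chow form \cite{tian,zhang,paulchow} is quoted. Li's notes \cite{li} give an account that also starts from the jet bundle. Paul and Sergiou \cite{paulsergiou} recover the comparison by means of Euler--Green currents.

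The shortest earlier proof known to us is Kapadia's \cite{kapadia}, which already has an explicit norm and no assumption of linear normality. It rests on the theory of metrized Deligne pairings, on Zhang's description of the Chow line, and on Phong and Sturm's description of the Mabuchi energy as a Deligne metric. Reboulet \cite{reboulet} has recently extended Kapadia's isomorphism to all the associated hypersurfaces.

The proof below uses none of these results. It involves no characteristic classes, currents or Deligne pairings, and no estimate at infinity on $G$. We differentiate \eqref{formula} once and compare with the definition of $\nu_\om$. There are three steps.
\begin{enumerate}
\item By Jensen's formula, the derivative of $\log\|P\|^2$ is a Gaussian integral over $\{P=0\}$ of a function of the normal direction (Section 2).
\item On a dual variety the normal direction is the point of tangency. The integral therefore moves to the original variety, with the squared modulus of a Hessian determinant as Jacobian (Section 3).
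\item For $X\times\PP^n$ the mean of this Jacobian is constant. For $X\times\PP^{n-1}$ the determinant is \emph{linear} in the second fundamental form $\II$ of $X$, and the mean is a multiple of $|\II|^2=n(n+1)-\Scal(\om)$ (Section 4).
\end{enumerate}

The ingredients are classical. Differentiating a Mahler measure along $G$ is the method of Phong and Sturm \cite{phongsturm} for the Chow form. Step 2 combines the usual proofs of biduality and of Katz's Hessian criterion \cite[Chapter 1]{gkz} with the change of variables of Chern and Lashof \cite{chernlashof}; see \cite{griffiths,hoisington} for the latter in complex geometry. Treating both polynomials as discriminants of products is the Cayley trick \cite{gkz,wz}. Our contribution is the observation that, with a Gaussian weight, these local computations already give all of Theorem A.

\subsection{Notations and Preliminaries}

The scalar curvature of a K\"ahler form $\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$ is $-\sum g^{i\bar j}\partial_i\partial_{\bar j}\log\det g$. We have $\int_X\om^n=d$ and $\mu=\frac1d\int_X\Scal(\om)\,\om^n$. With the normalization of \cite{paul}, the Mabuchi energy \cite{mabuchi} is
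\begin{equation}\label{mabuchi}
\nu_\om(\vp)=-(n+1)\,d\int_0^1\!\!\int_X\dot\vp_t\,\big(\Scal(\om_t)-\mu\big)\,\om_t^n\,dt ,
\end{equation}
where $\vp_t$ is any smooth path of K\"ahler potentials from $0$ to $\vp$ and $\om_t=\om+\ddb\vp_t$.

Points of $\PP^{m-1}$ are represented by column vectors $y$, and linear forms by row vectors $a$. Matrices act on polynomials in $a$ by $(\sigma\cdot P)(a)=P(a\sigma)$. For a Hermitian matrix $\xi$ we put
\[
h_\xi(y):=\ddt\log|e^{t\xi}y|^2=2\,\frac{y^*\xi y}{|y|^2}.
\]
The symbol $\E$ denotes the mean for the standard Gaussian measure, which is $\pi^{-m}e^{-|a|^2}da$ on a Hermitian space of dimension $m$.

Let $Y^r\subset\PP^{m-1}$ be a smooth connected projective variety. Let $\widehat T_yY\subset\C^m$ be the tangent space to the cone over $Y$ along the line $y$, and let $W_y$ be its annihilator. The spaces $W_y$ form a vector bundle $W\to Y$ whose total space has dimension $m-1$. Their union $Y^\vee$ is the affine cone over the \emph{dual variety}. It is Zariski closed since $Y$ is projective, and irreducible since $W$ is. When it is a hypersurface, $\Delta_Y$ denotes its irreducible equation. Clearly $\Delta_{\sigma Y}=\sigma\cdot\Delta_Y$ up to scale.

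Let $Y_k:=X\times\PP^{k-1}\subset\PP(\C^{N+1}\otimes\C^k)$ be the Segre embedding, with $G$ acting on the first factor. Linear forms are now $k\times(N+1)$ matrices $A$, acting by $x\otimes u\mapsto u^TAx$. Such a form lies in $W_{(x,u)}$ exactly when
\[
Ax=0\qquad\text{and}\qquad u^TA\ \text{ vanishes on }\ \widehat T_xX .
\]
If $Ax=0$, then $A(\widehat T_xX)$ has dimension at most $n$, so for $k=n+1$ a suitable $u$ always exists. Thus $Y_{n+1}^\vee$ consists of the systems of $n+1$ linear forms with a common zero on $X$. The irreducible equation of this set is, by definition, the Chow form. So
\[
R_X=\Delta_{Y_{n+1}},\qquad \Delta=\Delta_{Y_n}.
\]
We shall see in Section 4 that both duals are hypersurfaces.

\section{Mahler Measures and Jensen's Formula}

Let $P\neq0$ be a homogeneous polynomial on $\C^m$. Since $\log|P|$ is locally integrable and $P$ is homogeneous, the integral \eqref{mahler} is finite. It is invariant under the unitary group, and $\|cP\|=|c|\,\|P\|$.

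Write $a=(s,a')\in\C\times\C^{m-1}$, and let $c(a')$ be the leading coefficient of $P$ as a polynomial in $s$. Where $c(a')\neq0$ we factor $P(s,a')=c(a')\prod_i\big(s-s_i(a')\big)$. Jensen's formula says that the mean of $\log|s-s_0|$ over the circle $|s|=\rho$ is $\log\max(\rho,|s_0|)$. Averaging first over the argument of $s$, we obtain for real $t$
\begin{equation}\label{jensen}
\E\log|P(e^ts,a')|^2=\E\Big[\log|c(a')|^2+\sum_i\log\max\big(e^{2t}|s|^2,\,|s_i(a')|^2\big)\Big].
\end{equation}

\begin{proposition}\label{variation}
Let $P$ be irreducible, with zero set $Z\subset\C^m$, and let $\nabla P$ be the column vector $(\partial P/\partial a_j)$. For every Hermitian $\xi$,
\begin{equation}\label{firstvar}
\ddt\log\|e^{t\xi}\cdot P\|^2=\pi^{1-m}\int_Z h_\xi(\nabla P)\,e^{-|a|^2}\,d\mathrm{vol}_Z ,
\end{equation}
where $d\mathrm{vol}_Z$ is the Euclidean volume on the smooth part of $Z$.
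\end{proposition}

\begin{proof}
The function
\[
\log\|\sigma\cdot P\|^2=\pi^{-m}|\det\sigma|^{-2}\int_{\C^m}\log|P(a)|^2\,e^{-|a\sigma^{-1}|^2}da
\]
is smooth in $\sigma\in GL(m,\C)$, so both sides of \eqref{firstvar} are linear in $\xi$. Both are unaffected by a unitary change of coordinates. By the spectral theorem we may therefore assume that $\xi=\operatorname{diag}(1,0,\dots,0)$.

The left side is then the derivative of \eqref{jensen}. The integrand on the right of \eqref{jensen} is Lipschitz in $t$ with constant $2\deg P$, and almost everywhere its derivative at $t=0$ is $2\,\#\{i:|s|>|s_i(a')|\}$. The event $|s|>\rho$ has probability $e^{-\rho^2}$. Hence the left side of \eqref{firstvar} equals
\[
2\pi^{1-m}\int_{\C^{m-1}}\sum_i e^{-|s_i(a')|^2-|a'|^2}\,da' .
\]
Since $P$ is irreducible, the roots $s_i(a')$ are distinct for almost every $a'$. So the sum runs over the fiber of the projection $Z\to\C^{m-1}$, $(s,a')\mapsto a'$. The real Jacobian of this projection is $|\partial_sP|^2/|\nabla P|^2=\frac12h_\xi(\nabla P)$, and \eqref{firstvar} follows.
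\end{proof}

The rest of this section is not used in the proof of \eqref{formula}. It shows that \eqref{mahler} is the norm required in \cite{paul}.

\begin{proposition}\label{continuity}
On the nonzero homogeneous polynomials of a fixed degree, $\log\|P\|$ is continuous. Consequently its difference from the logarithm of any Hermitian norm is bounded.
\end{proposition}

\begin{proof}
Given $P_0$, choose unitary coordinates with $P_0(1,0,\dots,0)\neq0$. For $P$ near $P_0$ we have $c=P(1,0,\dots,0)$, the unordered roots depend continuously on $P$, and $|s_i(a')|\leq C|a'|$ with a fixed $C\geq1$. At $t=0$ each term of the sum in \eqref{jensen} lies between $\log|s|^2$ and $\log(C^2|a|^2)$. Dominated convergence gives continuity. The difference in the second assertion is then a continuous function on a projective space.
\end{proof}

\begin{remark}\label{samenorm}
In \cite{paul} a ``continuous norm'' is a continuous conformal multiple of a Hermitian norm $|P|_0$; no triangle inequality is required. The one used there has square $e^{\theta}|P|_0^2$. Here $\theta$ is a continuous function on the projective space of polynomials, determined up to a constant by requiring that $\om_{FS}+\ddb\theta$ be the fiber integral of $\om_{FS}^{m-1}$ over the universal hypersurface. By the Poincar\'e--Lelong formula,
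\[
\theta(P)=\int_{\PP^{m-1}}\log\frac{|P(a)|^2}{|P|_0^2\,|a|^{2\deg P}}\ \om_{FS}^{m-1}
\]
is such a function. Polar coordinates show that $e^\theta|P|_0^2$ is a constant multiple of $\|P\|^2$, and the constant cancels in \eqref{formula}. Averaging the Chow form over the Grassmannian also changes only a constant, since the kernel of a Gaussian matrix is uniformly distributed. The identification of the norm with the Mahler measure is due to Paul \cite{paulmahler}; see also \cite{kapadia}.
\end{remark}

\section{The Main Lemma}

Let $Y^r\subset\PP^{m-1}$ be a smooth connected projective variety and let $y\in Y$. Call unitary coordinates on $\C^m$ \emph{adapted at $y$} if the first basis vector spans $y$ and the first $r+1$ span $\widehat T_yY$. Near $y$ the variety is then parametrized by
\begin{equation}\label{adapted}
z\longmapsto\big(1,\,z,\,F(z)\big),\qquad z\in\C^r,\quad F(z)=O(|z|^2),
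\end{equation}
with $F$ holomorphic, and $W_y=\{(0,0,b):b\in\C^{m-1-r}\}$. Define
\[
H_y(b):=\Big(b\cdot\frac{\partial^2F}{\partial z_i\partial z_j}(0)\Big)_{1\leq i,j\leq r},
\qquad K_Y(y):=\E\,|\det H_y(b)|^2 .
\]
Two adapted systems differ by an element of $U(1)\times U(r)\times U(m-1-r)$, and locally they can be chosen to depend smoothly on $y$. So $|\det H_y|^2$ is a well defined smooth function on $W$, and $K_Y$ is one on $Y$.

\begin{mainlemma}
Suppose that $K_Y$ is not identically zero. Then $Y^\vee$ is a hypersurface, and for every Hermitian $\xi$
\begin{equation}\label{main}
\ddt\log\|e^{t\xi}\cdot\Delta_Y\|^2=\int_Y h_\xi\,K_Y\,\frac{\om_{FS}^r}{r!}.
\end{equation}
\end{mainlemma}

\begin{proof}
Let $q:W\to\C^m$ be the map $q(y,a)=a$, whose image is $Z:=Y^\vee$. Fix $y$ and adapted coordinates at $y$. A form $(a_0,\alpha,b)$ annihilates the vector \eqref{adapted} and its first derivatives exactly when
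\[
\alpha_i=-b\cdot\partial_iF(z),\qquad a_0=-\alpha\cdot z-b\cdot F(z).
\]
So $(z,b)$ are local coordinates on $W$, and $a_0=O(|z|^2)$. At the point $(0,b)$ we find
\begin{equation}\label{dq}
dq(\dot z,\dot b)=\big(0,\,-H_y(b)\dot z,\,\dot b\big).
\end{equation}
Equip $W$ with the measure given by $\pi^r\om_{FS}^r/r!$ on $Y$ and Lebesgue measure on the fibers. At $z=0$ it agrees with Lebesgue measure in $(z,b)$. Thus \eqref{dq} shows two things.
\begin{enumerate}
\item[(i)] The real Jacobian of $q$ is $|\det H_y(b)|^2$.
\item[(ii)] Where the Jacobian is nonzero, the image of $dq$ is the hyperplane of all linear forms vanishing at $y$.
\end{enumerate}

By hypothesis $dq$ has rank $m-1$ somewhere, so $Z$ is a hypersurface. The locus where the rank drops has dimension less than $m-1$. Hence almost every $a\in Z$ is a smooth point of $Z$ outside the image of that locus. If $(y,a)\in W$ lies over such a point, then (ii) gives $T_aZ=\{\dot a:\dot a\,y=0\}$, that is,
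\[
y=[\nabla\Delta_Y(a)].
\]
So almost every $a\in Z$ has exactly one preimage $(y,a)$, and $h_\xi(\nabla\Delta_Y(a))=h_\xi(y)$. We now change variables by $q$ in \eqref{firstvar}. By (i), the left side of \eqref{main} equals
\[
\int_Yh_\xi(y)\Big(\pi^{-(m-1-r)}\int_{W_y}|\det H_y(b)|^2\,e^{-|b|^2}\,db\Big)\frac{\om_{FS}^r}{r!}.
\]
The expression in parentheses is $K_Y(y)$.
\end{proof}

\section{Completion of the Proof of Theorem A}

Fix $x\in X$, and parametrize $X$ by $(1,z,f(z))$ in coordinates adapted at $x$. The vectors $f_{ij}:=\partial_i\partial_jf(0)$ are the components of the second fundamental form. We put $|\II|^2(x):=\sum_{i,j}|f_{ij}|^2$. The first assertion below is the Gauss equation.

\begin{lemma}\label{gauss}
We have $|\II|^2=n(n+1)-\Scal(\om)$. This function is not identically zero.
\end{lemma}

\begin{proof}
A local potential for $\om$ is
\[
\log(1+|z|^2+|f|^2)=|z|^2+|f|^2-\tfrac12|z|^4+O(|z|^5).
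\]
Hence $g=I+O(|z|^2)$ and $\log\det g=\sum_i|\partial_if|^2-(n+1)|z|^2+O(|z|^3)$. Applying $-\sum_j\partial_j\partial_{\bar j}$ at $z=0$ gives the identity.

The differential at $x$ of the Gauss map $x\mapsto\widehat T_xX$ is given by the $f_{ij}$. If $\II$ vanished identically, this map would be constant and $X$ would be a linear space. This is excluded by $d\geq2$.
\end{proof}

\begin{proposition}\label{segre}
At a point $(x,u)$ we have
\[
K_{Y_{n+1}}=n!\,(n+1)!\ ,\qquad K_{Y_n}=n!\,(n-1)!\ |\II|^2(x).
\]
\end{proposition}

\begin{proof}
Choose unitary coordinates on $\C^k$ in which $\PP^{k-1}$ is parametrized by $(1,w)$, with $u$ at $w=0$. After reordering coordinates,
\[
(1,z,f(z))\otimes(1,w)=\big(1;\ z,\,w;\ f(z),\ z\otimes w,\ f(z)\otimes w\big).
\]
This is a parametrization of $Y_k$ of the form \eqref{adapted}. Its last block vanishes to third order, so the Hessian is
\[
H=\begin{pmatrix}Q&B^T\\ B&0\end{pmatrix},\qquad Q=(\beta\cdot f_{ij})_{1\leq i,j\leq n}.
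\]
Here the vector $\beta\in\C^{N-n}$ and the $(k-1)\times n$ matrix $B$ are the components of $b$ that pair with $f(z)$ and $z\otimes w$. They are independent standard Gaussians.

A standard Gaussian vector $\zeta\in\C^j$ has $\E|\zeta|^4=j(j+1)$. The Gram determinant $\det(BB^*)$ is the product, over the rows of $B$, of the squared distance from the row to the span of the preceding rows. Given the preceding rows, the $i$th distance is the length of a standard Gaussian vector in $\C^{n-i+1}$. Therefore
\begin{equation}\label{gram}
\E\det(BB^*)^2=\prod_{j=n-k+2}^{n}j(j+1)=
\begin{cases}n!\,(n+1)!&\text{if }k=n+1,\\[2pt] \frac12\,n!\,(n+1)!&\text{if }k=n.\end{cases}
\end{equation}
If $k=n+1$, then $B$ is square and $|\det H|=\det(BB^*)$. This proves the first formula.

Let $k=n$. Almost surely $\ker B$ is a line, spanned by a unit vector $v$. In a unitary basis of $\C^n$ beginning with $v$ we have $B=(0\,|\,B')$ with $B'$ square, and
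\[
|\det H|=\left|\det\begin{pmatrix}v^TQv&*&0\\ *&*&B'^{\,T}\\ 0&B'&0\end{pmatrix}\right|
=|v^TQv|\,\det(BB^*).
\]
(If $n=1$, then $B$ is empty and $\det(BB^*)=1$.) For unitary $U$, the substitution $B\mapsto BU$ preserves the law of $B$, fixes $BB^*$, and replaces $v$ by $U^{-1}v$. In computing $\E|\det H|^2$ we may therefore replace $|v^TQv|^2$ by its mean over the unit sphere. With $\zeta$ a standard Gaussian in $\C^n$, this mean is
\[
\frac{\E_\zeta|\zeta^TQ\zeta|^2}{\E_\zeta|\zeta|^4}=\frac{2}{n(n+1)}\sum_{i,j}|Q_{ij}|^2 .
\]
Indeed $Q$ is symmetric, and the monomials $\zeta_i^2$ and $\zeta_i\zeta_j$ $(i<j)$ are orthogonal with mean squares $2$ and $1$. Finally $\E|Q_{ij}|^2=|f_{ij}|^2$, so \eqref{gram} gives
\[
K_{Y_n}=\frac{n!\,(n+1)!}{2}\cdot\frac{2\,|\II|^2}{n(n+1)}=n!\,(n-1)!\,|\II|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{gauss} and Proposition \ref{segre}, the Main Lemma applies to $Y_{n+1}$ and $Y_n$. In particular both duals are hypersurfaces. Let $\xi$ be a Hermitian matrix of size $N+1$. Then $h_{\xi\otimes I}(x\otimes u)=h_\xi(x)$. The volume form of $Y_k$ in \eqref{main} is $\frac{\om^n}{n!}\wedge\frac{\om_{FS}^{k-1}}{(k-1)!}$, and $\int_{\PP^{k-1}}\om_{FS}^{k-1}=1$. So \eqref{main} becomes
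\begin{align}
\ddt\log\|e^{t\xi}\cdot R_X\|^2&=(n+1)\int_Xh_\xi\,\om^n,\label{dR}\\
\ddt\log\|e^{t\xi}\cdot\Delta\|^2&=\int_Xh_\xi\,\big(n(n+1)-\Scal(\om)\big)\,\om^n.\label{dD}
\end{align}
For $\xi=I$ we have $h_\xi=2$, and the left sides are twice the degrees. This proves \eqref{degrees}.

Neither side of \eqref{formula} changes when $\sigma$ is multiplied on the left by a unitary matrix. By the polar decomposition we may assume that $\sigma=e^\xi$ with $\xi$ Hermitian. Put $\vp_t:=\vp_{e^{t\xi}}$, and let $\Phi(t)$ be the right side of \eqref{formula} at $e^{t\xi}$.

The variety $X_t:=e^{t\xi}X$ has Chow form $e^{t\xi}\cdot R_X$ and hyperdiscriminant $e^{t\xi}\cdot\Delta$. The map $e^{t\xi}:X\to X_t$ pulls $\om_{FS}$ back to $\om_t$ and $h_\xi$ back to $\dot\vp_t$. Applying \eqref{dR} and \eqref{dD} to $X_t$, and then \eqref{degrees}, we get
\begin{align*}
\Phi'(t)&=\int_X\dot\vp_t\Big[\deg(R_X)\big(n(n+1)-\Scal(\om_t)\big)-(n+1)\deg(\Delta)\Big]\om_t^n\\
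&=-(n+1)\,d\int_X\dot\vp_t\,\big(\Scal(\om_t)-\mu\big)\,\om_t^n .
\end{align*}
Since $\Phi(0)=0$, the definition \eqref{mabuchi} gives $\Phi(1)=\nu_\om(\vp_\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polytopes}]
The polynomial $t^{-w_\lambda(P)}\lambda(t)\cdot P$ has a nonzero limit as $t\to0$. By Proposition \ref{continuity},
\[
\log\|\lambda(t)\cdot P\|^2=w_\lambda(P)\log|t|^2+O(1),
\]
and \eqref{formula} gives the expansion. It is bounded below exactly when
$\deg(R_X)\,w_\lambda(\Delta)\leq\deg(\Delta)\,w_\lambda(R_X)$. A lattice polytope is an intersection of half spaces with integral normals. So this inequality holds for all $\lambda$ in $T$ exactly when the stated inclusion holds for $T$. Every one parameter subgroup lies in a maximal torus, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chernlashof} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. \textbf{79} (1957), 306--318.

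\bibitem{gkz} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{griffiths} P. A. Griffiths, \emph{Complex differential and integral geometry and curvature integrals associated to singularities of complex analytic varieties}, Duke Math. J. \textbf{45} (1978), 427--512.

\bibitem{hoisington} J. A. Hoisington, \emph{On the total curvature and Betti numbers of complex projective manifolds}, arXiv:1807.11625.

\bibitem{kapadia} H. M. Kapadia, \emph{Deligne pairings and discriminants of algebraic varieties}, arXiv:1312.7870.

\bibitem{li} C. Li, notes on Paul's Theorem A,\newline \texttt{www.math.purdue.edu/\textasciitilde li2285/notes/SeanPaul.pdf}.

\bibitem{mabuchi} T. Mabuchi, \emph{K-energy maps integrating Futaki invariants}, Tohoku Math. J. \textbf{38} (1986), 575--593.

\bibitem{paulchow} S. T. Paul, \emph{Geometric analysis of Chow Mumford stability}, Adv. Math. \textbf{182} (2004), 333--356.

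\bibitem{paul} S. T. Paul, \emph{Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics}, Ann. of Math. \textbf{175} (2012), 255--296; arXiv:0811.2548.

\bibitem{paulmahler} S. T. Paul, \emph{Mahler measures, stable pairs, and the global coercive estimate for the Mabuchi functional}, arXiv:2105.01240.

\bibitem{paulsergiou} S. T. Paul and K. Sergiou, \emph{Fourier--Mukai transforms, Euler--Green currents, and K-stability}, arXiv:1905.00086.

\bibitem{phongsturm} D. H. Phong and J. Sturm, \emph{Stability, energy functionals, and K\"ahler--Einstein metrics}, Comm. Anal. Geom. \textbf{11} (2003), 565--597; arXiv:math/0203254.

\bibitem{reboulet} R. Reboulet, \emph{Deligne pairing isomorphisms for projective duals and higher-rank associated hypersurfaces}, arXiv:2611.20077.

\bibitem{tian} G. Tian, \emph{The K-energy on hypersurfaces and stability}, Comm. Anal. Geom. \textbf{2} (1994), 239--265.

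\bibitem{wz} J. Weyman and A. Zelevinsky, \emph{Multiplicative properties of projectively dual varieties}, Manuscripta Math. \textbf{82} (1994), 139--148.

\bibitem{zhang} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996), 77--105.

\end{thebibliography}

\end{document}
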